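\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Ba}{{\boldsymbol{a}}}
\newcommand{\Bb}{{\boldsymbol{b}}}
\newcommand{\Be}{{\boldsymbol{e}}}
\newcommand{\Bf}{{\boldsymbol{f}}}
\newcommand{\Bq}{{\boldsymbol{q}}}
\newcommand{\Bu}{{\boldsymbol{u}}}
\newcommand{\Bv}{{\boldsymbol{v}}}
\newcommand{\Bw}{{\boldsymbol{w}}}
\newcommand{\BF}{{\boldsymbol{F}}}
\newcommand{\BG}{{\boldsymbol{G}}}
\newcommand{\bBU}{\bar{{\boldsymbol{U}}}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Stability of Hagen-Poiseuille flows]
{A short proof of the uniform structural stability of Hagen-Poiseuille flows in a pipe}
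\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Xie proved that Hagen-Poiseuille flows are structurally stable under axisymmetric forces, uniformly in the flux. We give a short proof of their theorem. The linearized vorticity equation is tested with three functions, one of which yields a Rellich identity for the vorticity on the wall. One argument covers all fluxes and all axial frequencies, without boundary layer expansions or special functions. It also gives more: the estimate is uniform in $H^2$, whereas the original one is uniform in $H^{5/3}$ and loses the fourth root of the flux in $H^2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Steady viscous flow through an infinitely long nozzle is governed by the Navier-Stokes system
\begin{equation}\label{NS}
\Bu\cdot\nabla\Bu+\nabla p=\Delta\Bu+\BF,\qquad \dv\Bu=0,
\end{equation}
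with no slip on the wall and a prescribed flux $\Phi\geq0$. Leray's problem asks for a solution that approaches Poiseuille flows in the straight ends of the nozzle; see \cite{Galdi}. In the circular pipe $\Omega=B_1(0)\times\mathbb R$ the conditions read
\begin{equation}\label{BC}
\Bu=0\ \text{ on }\partial\Omega,\qquad \int_{B_1(0)}u^z\,dx\,dy=\Phi,
\end{equation}
and the relevant shear flow is the Hagen-Poiseuille flow
\[
\bBU=\frac{2\Phi}{\pi}\,h(r)\,\Be_z,\qquad h(r)=1-r^2,\qquad r=\sqrt{x^2+y^2}.
\]

Amick \cite{Amick} solved Leray's problem for small flux. Ladyzhenskaya and Solonnikov \cite{LS} constructed solutions for every flux, but identified their limits at infinity only when the flux is small. One is thus led to ask whether $\bBU$ is isolated, and stable under forcing, when $\Phi$ is large. This depends on the linearized problem
\begin{equation}\label{lin}
\left\{
\begin{aligned}
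&\bBU\cdot\nabla\Bv+\Bv\cdot\nabla\bBU-\Delta\Bv+\nabla P=\BF,\qquad \dv\Bv=0\quad\text{in }\Omega,\\
&\Bv=0\ \text{ on }\partial\Omega,\qquad \int_{B_1(0)}v^z\,dx\,dy=0.
\end{aligned}
\right.
\end{equation}
For axisymmetric $\BF$, Wang and Xie \cite[Theorems 1.1 and 1.2]{WX} solved \eqref{lin} with the bounds
\begin{equation}\label{WXest}
\|\Bv\|_{H^{5/3}(\Omega)}\leq C\|\BF\|_{L^2(\Omega)},\qquad
\|\Bv\|_{H^{2}(\Omega)}\leq C(1+\Phi^{1/4})\|\BF\|_{L^2(\Omega)},
\end{equation}
where $C$ is independent of $\Phi$, and deduced uniform nonlinear stability. Their proof treats bounded flux separately, and for large flux it distinguishes three ranges of the axial frequency. In the middle range, following Gallagher, Higaki and Maekawa \cite{GHM}, it splits the solution into a solution of a slip problem, an Airy boundary layer, a Bessel function and a remainder.

Boundary layer analysis also underlies the later uniform results for Navier boundary conditions \cite{WXNavier} and for plane strips \cite{SWXstrip}. In a plane channel, Galdi, Gazzola, Korobkov, Ren and Sperone \cite{GGKRS} extended a multiplier argument of McLeod to show that the linearized operator is invertible for every flux, with constants that depend on the background flow. Two further results on the pipe are of a different kind. Chen, Wei and Zhang \cite{CWZ} proved linear stability in time at high Reynolds number. Sha, Wang and Xie \cite{SWXrigid} proved that a smooth, bounded, unforced axisymmetric solution with $u^z\geq0$ equals $\bBU$. We know of no earlier proof of \eqref{WXest} that avoids boundary layer analysis.

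Below, a solution satisfies the equations in the sense of distributions for some pressure. A field is axisymmetric if its cylindrical components do not depend on the angle, so swirl is allowed. The letter $C$ denotes absolute constants. We begin with the linear result.

\begin{theorem}\label{thm1}
There is an absolute constant $C_0$ with the following property. For every $\Phi\geq0$ and every axisymmetric $\BF\in L^2(\Omega)$, problem \eqref{lin} has exactly one axisymmetric solution $\Bv\in H^1_0(\Omega)$, and
\begin{equation}\label{main}
\|\Bv\|_{H^2(\Omega)}\leq C_0\|\BF\|_{L^2(\Omega)}.
\end{equation}
\end{theorem}

\begin{remark}
The bound \eqref{main} implies both bounds in \eqref{WXest} and shows that the factor $1+\Phi^{1/4}$ is unnecessary.
\end{remark}

The contraction principle then gives the nonlinear result.

\begin{theorem}\label{thm2}
There are absolute constants $\varepsilon_0,\delta>0$ with the following property. For every $\Phi\geq0$ and every axisymmetric $\BF$ with $\|\BF\|_{L^2(\Omega)}\leq\varepsilon_0$, problem \eqref{NS}--\eqref{BC} has an axisymmetric solution $\Bu$ with
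\[
\|\Bu-\bBU\|_{H^2(\Omega)}\leq 2C_0\|\BF\|_{L^2(\Omega)}\leq\delta .
\]
It is the only axisymmetric solution such that $\Bu-\bBU\in H^{5/3}(\Omega)$ and $\|\Bu-\bBU\|_{H^1(\Omega)}\leq\delta$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{WX}, existence and uniqueness hold among the axisymmetric solutions for which $\Bv=\Bu-\bBU$ obeys \eqref{WXest}. For small $\varepsilon_0$ all of these lie in our uniqueness class, so Theorem \ref{thm2} contains that theorem.
\end{remark}

Let us explain the idea. The obstacle to an energy estimate for the vorticity $\omega$ is that its value $\omega(1)$ on the wall is unknown. We estimate this value directly. If $\psi$ is the stream function, the no-slip condition makes $r\psi'-\psi$ an admissible test function, and for this choice the viscous term equals $\frac12|\omega(1)|^2$ plus a nonnegative quantity. The convection term is handled by the Cauchy-Schwarz inequality with weight $h$. Its two factors are exactly the weighted norms controlled by testing with $\psi$ and with $\omega-\omega(1)r^\mu$, for a suitable exponent $\mu$. Together the three inequalities give the estimate.

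The test function $r\psi'-\psi$ is a form of Rellich's dilation multiplier \cite{Rellich}; for its use with fourth order operators see \cite{PS,Mitidieri}. What is new here is its application to \eqref{lin} and the way the estimates are closed. From \cite{WX} we take the Fourier and stream function formulation, the identity behind Lemma \ref{test1}, the treatment of the swirl, and the fixed point step. Lemma \ref{weight} is a version of an interpolation inequality in \cite{GHM,WX}. All of these are proved below. Apart from textbook functional analysis, we quote only the $H^2$ theory of the Stokes system in $\Omega$ (Lemma \ref{stokes}), which does not involve $\Phi$.

Section \ref{sec-stream} contains the main estimate, and Section \ref{sec-swirl} treats the swirl. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{sec-ex} and \ref{sec-non}. Two calculus lemmas are proved in the appendix.

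\section{Stream function formulation and uniform a priori estimate}\label{sec-stream}

In this section and the next, $\Bv\in H^2(\Omega)\cap H^1_0(\Omega)$ is an axisymmetric solution of \eqref{lin} with axisymmetric $\BF\in L^2(\Omega)$. No further smoothness is needed.

\subsection{Stream function formulation}
For complex scalar or vector functions on $(0,1)$, let
\[
\ip{f}{g}=\int_0^1 f\cdot\bar g\;r\,dr,\qquad \|g\|^2=\ip gg,
\]
and let $L^2_r$ be the corresponding Hilbert space. A prime denotes $d/dr$. Put
\[
V=\{g:\ g',\,g/r\in L^2_r\},\qquad V_0=\{g\in V:\ g(1)=0\}.
\]
The substitution $r=e^{-t}$ identifies $V$ with $H^1(0,\infty)$. Hence the elements of $V$ are continuous on $[0,1]$ and vanish at $0$, and those vanishing near $0$ are dense in $V$.

A hat denotes the Fourier transform in $z$, and $\xi\neq0$ is the frequency. For a scalar $g$ and a pair $\Ba=(a^r,a^z)$ define
\[
Kg=\Big(i\xi g,\ -\frac{(rg)'}{r}\Big),\qquad R\Ba=i\xi a^r-(a^z)'.
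\]
These are the two parts of the curl. If $\Bb$ is axisymmetric, the transform of $\curl\Bb$ has $(r,z)$ components $-K\hat b^\theta$ and $\theta$ component $R(\hat b^r,\hat b^z)$. Set
\[
\lambda=\frac{2\Phi\xi}{\pi},\quad \Bw=(\hat v^r,\hat v^z),\quad \Bf=(\hat F^r,\hat F^z),\quad
\psi=\frac{\hat v^r}{i\xi},\quad \omega=R\Bw .
\]
The equation $\dv\Bv=0$ says that $\Bw=K\psi$. Every axisymmetric field satisfies
\[
|\nabla\Bb|^2=|\partial_r\Bb|^2+|\partial_z\Bb|^2+r^{-2}\big(|b^r|^2+|b^\theta|^2\big).
\]
Applying this to $\Bv\in H^1_0(\Omega)$ and to $\curl\Bv\in H^1(\Omega)$, we find for almost every $\xi$ that
\[
\psi,\ \hat v^\theta\in V_0,\qquad \omega\in V,\qquad \Bw,\ \Bw',\ RK\hat v^\theta\in L^2_r,\qquad \Bw(1)=0 .
\]

By \eqref{lin}, $\nabla P$ is axisymmetric and lies in $L^2(\Omega)$. Its component $r^{-1}\partial_\theta P$ is independent of $\theta$ and has mean zero in $\theta$, so it vanishes. The transform $\Bq$ of $(\partial_rP,\partial_zP)$ satisfies $R\Bq=0$. Since $\Delta\Bv=-\curl\curl\Bv$, for almost every $\xi$ the system \eqref{lin} becomes
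\begin{align}
i\lambda\big(h\Bw-(0,2r\psi)\big)-K\omega+\Bq&=\Bf,\label{merid}\\
i\lambda h\,\hat v^\theta-RK\hat v^\theta&=\hat F^\theta.\label{swirleq}
\end{align}
We fix such a $\xi$. Note that
\[
R\big(h\Bw-(0,2r\psi)\big)=h\omega+2rw^z+2(r\psi)'=h\omega .
\]
Pairing \eqref{merid} with $K\eta$ and integrating by parts with \eqref{green}, we obtain the weak vorticity equation
\begin{equation}\label{weak}
\mcA(\omega,\eta):=\ip{K\omega}{K\eta}+i\lambda\ip{h\omega}{\eta}=-\ip{\Bf}{K\eta}
\qquad\text{for all }\eta\in V_0 .
\end{equation}
The norm on $V$ associated with the form $\mcA$ is
\[
N(g)=\big(\|Kg\|^2+|\lambda|\,\|\sqrt h\,g\|^2\big)^{1/2}.
\]
Indeed, since $h\geq0$,
\begin{equation}\label{form}
|\mcA(g,\eta)|\leq N(g)N(\eta),\qquad N(g)^2\leq\sqrt2\,|\mcA(g,g)| .
\end{equation}

We shall also use the familiar identities
\begin{equation}\label{divcurl}
\ip{\psi}{\omega}=-\|\Bw\|^2,\qquad
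\|\omega\|^2=\|\Bw'\|^2+\xi^2\|\Bw\|^2+\|w^r/r\|^2 .
\end{equation}
The first is \eqref{green} with $g=\psi$ and $\Ba=\Bw$. As $(w^z)'=-\omega-\xi^2\psi$, it gives
\[
\|(w^z)'\|^2=\|\omega\|^2-2\xi^2\|\Bw\|^2+\xi^2\|w^r\|^2 .
\]
As $Kw^r=i\xi\Bw$, formula \eqref{Knorm} gives
\[
\|(w^r)'\|^2+\|w^r/r\|^2=\xi^2\|\Bw\|^2-\xi^2\|w^r\|^2 .
\]
The sum of these two equalities is the second identity.

\subsection{A priori estimate for the vorticity}
The flux and the frequency enter through the single number
\[
\mu=\max\{1,\ |\xi|,\ |\lambda|^{1/3}\}.
\]
We have
\begin{align}
\mu\|g\|&\leq 2N(g)\qquad\text{for all }g\in V,\label{coer1}\\
\mu^2\|\Bw\|^2&\leq\|\omega\|^2+4|\lambda|\,\|\sqrt h\,\Bw\|^2 .\label{coer2}
\end{align}
To see this, note that $\|Kg\|$ bounds $\|g\|$, $|\xi|\|g\|$ and $\|g'\|$, by \eqref{Knorm}. Likewise $\|\omega\|$ bounds $\|\Bw\|$, $|\xi|\|\Bw\|$ and $\|\Bw'\|$, by \eqref{divcurl} and the Poincar\'e inequality $\|\Bw\|\leq\|\Bw'\|$ on the unit disk. This suffices if $\mu$ is $1$ or $|\xi|$. If $\mu^3=|\lambda|$, apply Lemma \ref{weight}.

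We now make three choices of $\eta$ in \eqref{weak}.

\begin{lemma}\label{test1}
The velocity satisfies $|\lambda|\,\|\sqrt h\,\Bw\|^2\leq\|\Bf\|\,\|\Bw\|$.
\end{lemma}

\begin{proof}
Take $\eta=\psi$. By \eqref{green} and $\Bw(1)=0$, the term $\ip{K\omega}{\Bw}=-\|\omega\|^2$ is real. By \eqref{comm}, $\Re\ip{h\omega}{\psi}=-\|\sqrt h\,\Bw\|^2$. The imaginary part of \eqref{weak} is therefore $\lambda\|\sqrt h\,\Bw\|^2=\Im\ip{\Bf}{\Bw}$.
\end{proof}

The next lemma replaces the boundary layer analysis.

\begin{lemma}\label{test2}
The vorticity on the wall satisfies
\[
|\omega(1)|^2\leq 4\|\Bf\|\,\|\omega\|+2N(\omega)\big(\|\Bf\|\,\|\Bw\|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $\eta=r\psi'-\psi=-rw^z-2\psi$. The second expression shows that $\eta\in V_0$. Differentiation gives
\[
K\eta=r\Bw'-(w^r,0),\qquad RK\eta=(r\omega)'+2\xi^2\psi\in L^2_r .
\]
In particular $\|K\eta\|\leq2\|\omega\|$ by \eqref{divcurl}, and the second component of $K\eta$ equals $-\omega(1)$ at $r=1$. By \eqref{green},
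\[
\ip{K\omega}{K\eta}=|\omega(1)|^2-\int_0^1 r\omega\,\overline{(r\omega)'}\,dr-2\xi^2\ip{\omega}{\psi}.
\]
The integral has real part $\frac12|\omega(1)|^2$. Using \eqref{divcurl}, we arrive at the Rellich identity
\begin{equation}\label{rellich}
\Re\ip{K\omega}{K\eta}=\tfrac12|\omega(1)|^2+2\xi^2\|\Bw\|^2 .
\end{equation}

For the convection term, compare $-w^z=\psi'+\psi/r$ with $\eta/r=\psi'-\psi/r$:
\[
\|\sqrt h\,w^z\|^2-\|\sqrt h\,\eta/r\|^2=2\int_0^1h\,(|\psi|^2)'\,dr=4\|\psi\|^2\geq0 .
\]
Thus $\|\sqrt h\,\eta\|\leq\|\sqrt h\,\Bw\|$, and Lemma \ref{test1} gives
\[
|\lambda\ip{h\omega}{\eta}|\leq|\lambda|\,\|\sqrt h\,\omega\|\,\|\sqrt h\,\Bw\|
\leq N(\omega)\big(\|\Bf\|\,\|\Bw\|\big)^{1/2}.
\]
The lemma follows by taking the real part of \eqref{weak}.
\end{proof}

\begin{remark}
The choice of $\eta$ has a simple explanation. Regard $\phi=\psi/r$ as a radial function on the unit ball of $\mathbb R^4$. Then $\omega/r=(\Delta_{\mathbb R^4}-\xi^2)\phi$, and $\eta/r=r\phi'$ is the derivative of $\phi$ under dilations. In four dimensions $\int|\Delta\phi|^2$ is dilation invariant, which is why it leaves no interior term in \eqref{rellich}.
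\end{remark}

\begin{lemma}\label{test3}
The vorticity satisfies $N(\omega)\leq C\big(\|\Bf\|+\mu^{1/2}|\omega(1)|\big)$.
\end{lemma}

\begin{proof}
The function $r^\mu$ lies in $V$, and
\[
N(r^\mu)^2=\frac{(\mu+1)^2}{2\mu}+\frac{\xi^2}{2(\mu+1)}+\frac{|\lambda|}{2(\mu+1)(\mu+2)}\leq3\mu .
\]
Take $\eta=\omega-\omega(1)r^\mu\in V_0$. Then \eqref{weak} reads
\[
\mcA(\eta,\eta)=-\ip{\Bf}{K\eta}-\omega(1)\,\mcA(r^\mu,\eta),
\]
so \eqref{form} gives $N(\eta)\leq\sqrt2\,\big(\|\Bf\|+\sqrt{3\mu}\,|\omega(1)|\big)$. Finally, $N(\omega)\leq N(\eta)+\sqrt{3\mu}\,|\omega(1)|$.
\end{proof}

The three lemmas combine into the main estimate.

\begin{pro}\label{promerid}
For every $\Phi$ and almost every $\xi$, we have $\|K\omega\|\leq C\|\Bf\|$.
\end{pro}

\begin{proof}
Let $M=N(\omega)+\|\Bf\|$, which is finite because $\omega\in V$. By \eqref{coer1}, $\mu\|\omega\|\leq2M$. By \eqref{coer2} and Lemma \ref{test1},
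\[
\big(\mu^2\|\Bw\|\big)^2\leq\mu^2\|\omega\|^2+4\|\Bf\|\,\mu^2\|\Bw\|\leq 4M^2+4M\mu^2\|\Bw\|,
\]
so $\mu^2\|\Bw\|\leq5M$. Now multiply the inequality of Lemma \ref{test2} by $\mu$ and use $\|\Bf\|\leq M$:
\[
\mu|\omega(1)|^2\leq8M\|\Bf\|+2M\big(5M\|\Bf\|\big)^{1/2}\leq 13M^{3/2}\|\Bf\|^{1/2}.
\]
Lemma \ref{test3} then yields $M\leq CM^{3/4}\|\Bf\|^{1/4}$. Hence $\|K\omega\|\leq M\leq C\|\Bf\|$.
\end{proof}

\section{Analysis of the swirl velocity}\label{sec-swirl}

The swirl vanishes on the wall, so two direct energy estimates suffice, as in \cite[Section 3]{WX}.

\begin{pro}\label{proswirl}
For every $\Phi$ and almost every $\xi$, we have $\|RK\hat v^\theta\|\leq C\|\hat F^\theta\|$.
\end{pro}

\begin{proof}
Write $g=\hat v^\theta\in V_0$. Pairing \eqref{swirleq} with $g$ and using \eqref{green} gives $\mcA(g,g)=\ip{\hat F^\theta}{g}$. By \eqref{form} and \eqref{coer1},
\[
\mu^2\|g\|\leq2\mu N(g)\leq C\|\hat F^\theta\| .
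\]
Next pair $RKg$ with \eqref{swirleq} and take the real part. By \eqref{comm},
\begin{align*}
\|RKg\|^2&=\lambda\Im\ip{hRKg}{g}-\Re\ip{RKg}{\hat F^\theta}\\
&\leq2\mu^3N(g)\|g\|+\|RKg\|\,\|\hat F^\theta\|
\leq C\|\hat F^\theta\|^2+\tfrac12\|RKg\|^2 .\qedhere
\end{align*}
\end{proof}

\section{Existence and regularity for the linearized problem}\label{sec-ex}

We recall the classical theory of the Stokes system in a straight pipe \cite[Section VI.1]{Galdi}. The weak solution comes from the Lax-Milgram theorem, and the $H^2$ bound from summing the local estimates of \cite[Lemma VI.1.2]{Galdi} over unit segments of the pipe.

\begin{lemma}\label{stokes}
For each $\BG\in L^2(\Omega)$ there is exactly one divergence free $\Bv=S\BG\in H^1_0(\Omega)$ such that $-\Delta\Bv+\nabla P=\BG$ for some $P$. It satisfies $\|S\BG\|_{H^2(\Omega)}\leq C\|\BG\|_{L^2(\Omega)}$.
\end{lemma}

By uniqueness, $S$ commutes with rotations about the axis, so it preserves axisymmetry. Let $X$ be the Banach space of axisymmetric divergence free fields in $H^2(\Omega)\cap H^1_0(\Omega)$, with the $H^2$ norm. Such a field has zero flux, because its flux is both constant and square integrable in $z$.

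\begin{proof}[Proof of Theorem \ref{thm1}]
Put $B\Bv=\bBU\cdot\nabla\Bv+\Bv\cdot\nabla\bBU$. If $\Bv\in H^1_0(\Omega)$ is an axisymmetric solution of \eqref{lin}, then $B\Bv\in L^2(\Omega)$, and so $\Bv=S(\BF-B\Bv)\in X$. The transform of $\Delta\Bv$ has the components $K\omega$ and $RK\hat v^\theta$. Since $\Bv=S(-\Delta\Bv)$, Propositions \ref{promerid} and \ref{proswirl} and Plancherel's theorem give
\[
\|\Bv\|_{H^2(\Omega)}\leq C\|\Delta\Bv\|_{L^2(\Omega)}\leq C_0\|\BF\|_{L^2(\Omega)} .
\]
This proves \eqref{main} and uniqueness.

For existence, consider the bounded operators $L_t=I+tSB$ on $X$, where $0\leq t\leq1$. Each $\Bv\in X$ solves \eqref{lin} with $\Phi$ replaced by $t\Phi$ and $\BF$ replaced by $-\Delta L_t\Bv$. Hence $\|\Bv\|_X\leq C\|L_t\Bv\|_X$ for all $t$. As $L_0=I$ is onto, so is $L_1$, by the method of continuity \cite[Theorem 5.2]{GT}. The solution of $L_1\Bv=S\BF$ solves \eqref{lin}.
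\end{proof}

\section{Nonlinear structural stability}\label{sec-non}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\mathcal T$ be the solution operator of Theorem \ref{thm1}. The embeddings $H^1(\Omega)\subset L^4(\Omega)$ and $H^2(\Omega)\subset L^\infty(\Omega)$ give an absolute constant $C_1$ such that
\[
\|\Ba\cdot\nabla\Bb\|_{L^2}+\|\Bb\cdot\nabla\Ba\|_{L^2}\leq C_1\|\Ba\|_{H^1}\|\Bb\|_{H^2}.
\]
Thus $\Lambda\Bv=\mathcal T(\BF-\Bv\cdot\nabla\Bv)$ maps $X$ to itself. For $\Bv\in X$, the field $\bBU+\Bv$ solves \eqref{NS}--\eqref{BC} exactly when $\Bv=\Lambda\Bv$.

Set $\delta=1/(4C_0C_1)$ and $\varepsilon_0=\delta/(2C_0)$. Suppose that $\Bv,\tilde\Bv\in X$ have $H^1$ norms at most $\delta$. From
\[
\Bv\cdot\nabla\Bv-\tilde\Bv\cdot\nabla\tilde\Bv=\Bv\cdot\nabla(\Bv-\tilde\Bv)+(\Bv-\tilde\Bv)\cdot\nabla\tilde\Bv
\]
we obtain
\begin{equation}\label{contr}
\|\Lambda\Bv-\Lambda\tilde\Bv\|_X\leq2C_0C_1\delta\,\|\Bv-\tilde\Bv\|_X=\tfrac12\|\Bv-\tilde\Bv\|_X .
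\end{equation}
Also $\|\Lambda0\|_X\leq C_0\|\BF\|_{L^2}$. So $\Lambda$ is a contraction of the closed ball in $X$ with center $0$ and radius $2C_0\|\BF\|_{L^2}\leq\delta$. Its fixed point $\Bv$ gives the solution $\Bu=\bBU+\Bv$.

Let $\bBU+\tilde\Bv$ be any axisymmetric solution with $\tilde\Bv\in H^{5/3}(\Omega)$ and $\|\tilde\Bv\|_{H^1}\leq\delta$. Since $H^{5/3}(\Omega)\subset L^\infty(\Omega)$, we have $\tilde\Bv\cdot\nabla\tilde\Bv\in L^2(\Omega)$. Theorem \ref{thm1} shows that $\tilde\Bv\in X$ and $\tilde\Bv=\Lambda\tilde\Bv$. By \eqref{contr}, $\tilde\Bv=\Bv$.
\end{proof}

\appendix
\section{Two elementary lemmas}

The first lemma records the integrations by parts used above.

\begin{lemma}
Let $g\in V$, and let $\Ba=(a^r,a^z)$ satisfy $\Ba,R\Ba\in L^2_r$. Then
\begin{align}
\ip{Kg}{\Ba}&=-\ip{g}{R\Ba}-g(1)\overline{a^z(1)},\label{green}\\
\|Kg\|^2&=\|g'\|^2+\|g/r\|^2+\xi^2\|g\|^2+|g(1)|^2 .\label{Knorm}
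\end{align}
If $g\in V_0$ and $RKg\in L^2_r$, then
\begin{equation}\label{comm}
\Re\ip{hRKg}{g}=-\|\sqrt h\,Kg\|^2,\qquad |\Im\ip{hRKg}{g}|\leq2\|Kg\|\,\|g\| .
\end{equation}
\end{lemma}

\begin{proof}
For $g$ vanishing near $0$, \eqref{green} is one integration by parts. Both sides are continuous in $g\in V$, so it holds in general. For \eqref{Knorm}, expand $|g'+g/r|^2$ and use $\int_0^1(|g|^2)'\,dr=|g(1)|^2$. Finally, $K(hg)=hKg+(0,2rg)$, so \eqref{green} gives
\[
\ip{hRKg}{g}=-\ip{Kg}{K(hg)}=-\|\sqrt h\,Kg\|^2+2\int_0^1(rg)'\,r\bar g\,dr .
\]
The last integral has real part $\frac12|g(1)|^2=0$ and modulus at most $\|Kg\|\,\|g\|$.
\end{proof}

The second lemma compensates for the vanishing of $h$ on the wall. It requires no boundary condition.

\begin{lemma}\label{weight}
Let $\mu\geq1$, and let $g$ be a scalar or vector function with $g,g'\in L^2_r$. Then
\[
\mu^2\|g\|^2\leq\|g'\|^2+4\mu^3\|\sqrt h\,g\|^2 .
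\]
\end{lemma}

\begin{proof}
The function $hr^{2\mu}|g|^2$ vanishes at $r=1$. It tends to zero along some sequence $r\to0$, because $g\in L^2_r$. Integrating its derivative, we get
\[
\|r^\mu g\|^2=\mu\ip{hr^{2\mu-2}g}{g}+\Re\ip{hr^{2\mu-1}g'}{g}
\leq\mu\|\sqrt h\,g\|^2+\mu^{-1}\|g'\|\,\|g\|,
\]
where we used $hr^{2\mu-1}\leq2(1-r)r^{2\mu-1}\leq1/\mu$. Bernoulli's inequality gives $r^{2\mu}=(1-h)^\mu\geq1-\mu h$. Therefore
\[
\|g\|^2\leq\|r^\mu g\|^2+\mu\|\sqrt h\,g\|^2
\leq2\mu\|\sqrt h\,g\|^2+\frac{\|g'\|^2}{2\mu^2}+\frac{\|g\|^2}{2},
\]
which is the assertion after rearrangement.
\end{proof}

\end{document}
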